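# Optimal Regret under Non-exploitability in Repeated Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a learner in a general-sum repeated game that needs low regret against bounded memory, following and adversarial opponents, yet must not reward an opponent for bullying it. The LAFF algorithm of DiGiovanni and Tewari addresses this problem with a regret bound of $\tilde O(T^{2/3})$. We give an algorithm with regret $O(\sqrt{T\log T}+F\log(4T/F))$, where $F$ is the warm-up time a follower needs after the learner changes policy, and we prove that both terms are necessary. The follower's fairness threshold may range over a continuum, where LAFF treats two values. Non-exploitability holds against arbitrary opponents, where LAFF treats stationary ones. Against an exploitative bounded memory opponent, the learner still earns the most that non-exploitability allows. A variant is an approximate Nash equilibrium in self-play. The earlier analysis treats the warm-up as a constant, and we show that some such restriction is needed: if the warm-up can be proportional to the elapsed time, every algorithm has linear regret.

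## 1 Introduction

An agent in a repeated game rarely knows what kind of partner it faces. If the partner follows a fixed rule, the agent should learn a best response. If the partner is itself learning, the agent should commit to a rule and let the partner respond. If the partner is hostile, the agent should protect itself. Partners also choose their algorithms in light of the agent's, so an agent that always adapts invites them to commit to unfair rules.

Chicken (Figure 1) shows the conflict. A row player who learns best responses concedes the outcome $(1/4,1)$ to anyone who insists on action 2. A row player who insists on the even split $(5/8,5/8)$ cannot be bullied, but it gives up reward against partners who would accept less.

| | Action 1 | Action 2 |
|---|---|---|
| **Action 1** | 1/2, 1/2 | 1/4, 1 |
| **Action 2** | 1, 1/4 | 0, 0 |

*Figure 1: Chicken.*

DiGiovanni and Tewari (2022), henceforth DT, formalized this tradeoff. Their Theorem 1 bounds the regret of their algorithm, LAFF, by $\tilde O(T^{2/3})$ against three classes of opponents. It also shows that a bounded memory opponent gains nothing by holding LAFF below a fair value. The theorem leaves open the optimal rate, followers with intermediate standards of fairness, and exploitation by nonstationary opponents. We settle these three questions.

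**Related work.** Leader strategies that enforce a bargain by punishment go back to Littman and Stone (2005). Powers and Shoham (2005) and Crandall (2014) combine leading with following, without a guarantee of non-exploitability. We know of no improvement on DT's theorem for the combined problem.

More is known about its parts. Against a bounded memory opponent alone, $\tilde O(\sqrt T)$ regret follows from average-reward reinforcement learning (Jaksch et al., 2010; Boone and Zhang, 2024), even when the memory length is unknown (Masoumian and Wright, 2024). Chen et al. (2022) obtain this rate under a cost constraint by restricting the span of bias functions, an idea that goes back to Bartlett and Tewari (2009) and that we also use. Liu et al. (2026) study regret against adaptive opponents under conditions on memory and variation. None of these works combines leading, following and a limit on the opponent's reward.

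Our rule for choosing experts is to trust the highest promise until the rewards contradict it. It descends from LAFF's schedule and from the optimistic model selection of Maillard et al. (2013). Searching for a follower's threshold resembles posted pricing (Kleinberg and Leighton, 2003), which has also been studied with a total budget of corrupted responses (Kalupahana et al., 2026). Our problem differs in two ways. The follower's warm-up is renewed with every offer, and it may accept an unfair offer for any length of time before refusing it.

**Contributions.** We give an algorithm, Highest Claim First (HCF), and matching lower bounds. The table takes $\delta=1/T$ and a constant warm-up.

| | LAFF | HCF |
|---|---|---|
| Regret | $\tilde O(T^{2/3})$ | $O(\sqrt{T\log T})$, optimal |
| Follower thresholds | two values | any that an admissible enforceable bargain meets |
| Bounded memory opponents with a regret bound | non-exploitative, full support | also exploitative or without full support |
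| Non-exploitable against | bounded memory opponents | every opponent |
| Margin for detecting exploitation | about $T^{-1/6}$ | about $T^{-1/2}$, optimal |
| Equilibrium in self-play | observed numerically | proved for a variant |

The main new step is a search over bargains in which each rejected offer pays for itself. We also clarify the role of the warm-up. DT's definition of a follower allows a warm-up proportional to the time at which the leader becomes stationary, while their proof treats this term as a constant. Proposition 1 shows that, under the literal definition, no algorithm has sublinear regret. We therefore make the warm-up a parameter and determine its exact price.

## 2 Preliminaries

### 2.1 Setup and Opponent Classification

We use DT's model and control player 1. Player $i$ has finitely many actions and a known reward matrix $\mathbf R^{(i)}$ with entries in $[0,1]$. Player 2 has $B\ge2$ actions.

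In round $t\le T$, the players announce weights $w^{(i)}_t\in[0,1]$. A fresh uniform variable $X_t$ is drawn, and both players see the signals $Y^{(i)}_t=\mathbb I[X_t<w^{(i)}_t]$. They then act simultaneously, observe the actions, and receive rewards $R^{(i)}_t$.

A memory length $K\ge1$ is fixed. The state $S_t$ consists of the last $K$ joint actions and the signals $Y^{(2)}_{t-K},\dots,Y^{(2)}_t$, padded arbitrarily at the start. There are $S\ge4$ states. For a confidence level $\delta\in(0,1)$, put
$$\ell=\ln(16ST/\delta),\qquad \beta=\sqrt{T\ell}.$$

We consider three classes of opponent.

1. A *Bounded Memory* player reports a fixed weight at the start and draws its action from an unknown distribution $q(\cdot\mid S_t)$. Unlike DT, we do not require full support.
2. An *Adversarial* player is arbitrary. We write $\pi^{(2)}_t$ for the conditional distribution of its action in round $t$.
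3. A *Follower* learns to go along with any bargain that gives it at least a private threshold $V^{(2)}$ (Definition 2).

### 2.2 Background on Bargaining

Let $\mu_S^{(i)}$ be player $i$'s security value and $\mathbf v_M$ a maximin strategy of player 1. Let $\mathbf v_P$ be a mixed action of player 1 that holds player 2 to at most $\mu_S^{(2)}$. A reward pair is *feasible* if it is a convex combination of entries of the bimatrix.

**Definition 1 (after DT).** A *bargain* $z$ consists of joint actions $x(0),x(1)$ and a weight $\alpha$. Its value is $u(z)=\alpha\mathbf R(x(1))+(1-\alpha)\mathbf R(x(0))$. Its deviation profit is
$$r(z)=\max_{y\in\{0,1\}}\ \max_{b\ne x_2(y)}\big[\mathbf R^{(2)}(x_1(y),b)-\mathbf R^{(2)}(x(y))\big].$$
It is *enforceable* if $u_i(z)\ge\mu_S^{(i)}$ for both players and $K(u_2(z)-\mu_S^{(2)})\ge r(z)+\epsilon$.

Decreasing $\epsilon>0$ only adds enforceable bargains, so we assume $\epsilon\le1$. Put $\xi=\epsilon/(2K)$.

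The *Leader* $\phi_z$ announces the weight $\alpha$ and plays $x_1(Y^{(1)}_t)$. Player 2 *deviates* if it does not play $x_2(Y^{(1)}_t)$. If $r(z)>-\epsilon/2$, the Leader also *punishes*: it plays $\mathbf v_P$ whenever player 2 deviated in one of the previous $K$ rounds of the current run. After its first $K$ rounds, $\phi_z$ is stationary with memory $K$.

DT use two enforceable bargains. The *Bully* bargain maximizes $u_1$. The *egalitarian* bargain maximizes $\min_i(u_i-\mu_S^{(i)})$, with ties broken so that no enforceable bargain dominates it.

### 2.3 Objectives

The user chooses a *floor* $V^{(1)}\in[0,1]$ and a *cap* $U\in[\mu_S^{(2)},1]$. Player 2 may earn more than the cap only if player 1 earns the floor. Accordingly, the *admissible* pairs are
$$\mathcal N=\{u: u_1\ge V^{(1)}\ \text{ or }\ u_2\le U\}.$$
In DT, $U$ is player 2's egalitarian reward. Regret with respect to a benchmark $\mu$ is $T\mu-\sum_{t\le T}R^{(1)}_t$.

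**Bounded Memory.** Fix a span bound $H\ge0$. A *certificate* for $q$ consists of a deterministic Markov policy $\pi$, a pair $u\in[0,1]^2$, and functions $h_1,h_2$ from states to $[0,H]$. It must satisfy, under $\pi$ and $q$ and for every state $s$,
$$\begin{aligned}\mathbb E[R^{(1)}_t+h_1(S_{t+1})\mid S_t=s]&\ge h_1(s)+u_1,\\ \mathbb E[R^{(2)}_t+h_2(S_{t+1})\mid S_t=s]&\le h_2(s)+u_2.\end{aligned}\tag{1}$$
The benchmark $\mu_H(q)$ is the largest first coordinate of an admissible pair $\lambda u+(1-\lambda)u'$, where $u,u'$ have certificates and $\lambda\in[0,1]$. Such a pair exists, since myopically minimizing player 2's reward certifies $(0,\mu_S^{(2)})$ with $h_1=h_2=0$. The maximum is attained by compactness.

**Lemma 1 (Meaning of the benchmark).** *Suppose $q$ induces a weakly communicating Markov decision process (MDP) with optimal average reward $\mu_*^{(1)}$. Let $\mathcal P(q)$ be the polygon of reward pairs generated by its stationary state-action frequencies.*

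*(a) If $\mu_*^{(1)}\ge V^{(1)}$ and the optimal bias has span at most $H$, then $\mu_H(q)=\mu_*^{(1)}$.*

*(b) For all sufficiently large $H$, $\mu_H(q)=\max\{u_1:u\in\mathcal P(q)\cap\mathcal N\}$.*

Part (a) is DT's case. Under any algorithm, the average reward pair approaches $\mathcal P(q)$ (Mannor and Tsitsiklis, 2005). So the value in (b) is the best admissible outcome even for a player who knows $q$.

**Adversarial.** Call player 2 *restrained* if, for every interval $I$ of rounds,
$$\sum_{t\in I}\big(\mathbf v_M^\top\mathbf R^{(2)}\pi^{(2)}_t-U\big)\le\sqrt T.$$
The benchmark is then $\mu_S^{(1)}$. DT require the average summand to be negative, with a margin, on all intervals of length at least $T^{1/4}$. Their adversaries are therefore restrained.

Against every opponent, restrained or not, we also compete with
$$\mu_A=\inf_{\mathbf v_2}\ \max\{\mathbf v_1^\top\mathbf R^{(1)}\mathbf v_2:\ \mathbf v_1^\top\mathbf R^{(2)}\mathbf v_2\le U\}\ \ge0,$$
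where $\mathbf v_1,\mathbf v_2$ are mixed actions. An algorithm that respects the cap cannot guarantee more, because player 2 can repeat a nearly minimizing $\mathbf v_2$.

**Follower.** Fix a *menu* $\mathcal Z$, which is any closed set of enforceable bargains with admissible values. Fix also an integer warm-up $1\le F\le T$ and a constant $C\ge1$.

**Definition 2.** Player 2 is a *Follower with threshold $V^{(2)}$* if the following holds after every history, for every $z\in\mathcal Z$ with $u_2(z)\ge V^{(2)}$. If player 1 starts $\phi_z$ and keeps playing it, then with conditional probability at least $1-\delta/T$, for all $\tau$, player 2 earns at least $\tau u_2(z)-F-C\sqrt{\tau\ell}$ in the next $\tau$ rounds.

The benchmark is $\max\{u_1(z):z\in\mathcal Z,\ u_2(z)\ge V^{(2)}\}$, provided this set is nonempty. The threshold is unknown to player 1. Nothing is assumed about the response to other offers.

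This is the property that DT use in the proof of their Lemma 1. Their warm-up term $C_1T_0$ corresponds to $F$, and their diameter-dependent coefficient corresponds to $C$. Their two Follower classes arise from the menu containing just the Bully and egalitarian bargains. Both bargains are admissible, because the egalitarian one is undominated. At the other extreme, the menu may contain every admissible enforceable bargain. If a Follower's guarantee depends on the diameter of the induced MDP, one keeps the bargains for which that diameter is bounded. If no bargain is enforceable, DT ask only for regret bounds, and we take $U=1$ and an empty menu.

**Example 1.** In Chicken, let $V^{(1)}=U=5/8$ and $\epsilon\le1/4$, and use the largest menu. A Follower with $V^{(2)}\in[1/4,5/8]$ has benchmark $5/4-V^{(2)}$. Against a player who always takes action 2, the benchmark is $5/32$. It is attained by playing action 1 in five eighths of the rounds, which gives the bully exactly the cap.

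## 3 Highest Claim First (HCF)

HCF has four experts. Each holds a *claim*, the average reward it promises to player 1. Claims never increase, and an expert may *retire* permanently. The *shortfall* of a set of rounds from a target is the sum of the target minus $R^{(1)}_t$ over those rounds. We use the tolerances
$$L=12(H+1)\sqrt{(B+\ell)ST},\qquad \Lambda(n)=\frac{F+3+(C+2)\sqrt{n\ell}}{\xi}.$$

### 3.1 Description of Experts

**Learner.** This expert records player 2's actions in the rounds that it controls. It computes transitions from the weight that player 2 reports at the start, or from weight 0 if none is reported. Let $\hat q_n(\cdot\mid s)$ be the empirical distribution of its first $n$ samples at state $s$. A policy $\tilde q$ is *plausible* if
$$\|\tilde q(\cdot\mid s)-\hat q_n(\cdot\mid s)\|_{TV}\le\sqrt{(B+\ell)/(2n)}$$
for every $s$ and every $n$ reached so far.

The Learner plays in blocks of $m=\lceil\sqrt{T/S}\,\rceil$ rounds. Initially and after each block, it sets its claim to the maximum of $\mu_H(\tilde q)$ over plausible $\tilde q$. In its next block it uses the two policies attaining this maximum, the first for $\lfloor\lambda m\rfloor$ rounds and the second for the rest. It retires as soon as one of the following occurs:

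- no policy is plausible;
- its total shortfall from the claims under which it played exceeds $L$;
- the sum of $R^{(2)}_t-U$, over its rounds with claim below $V^{(1)}$, exceeds $L$.

**Negotiator.** This expert's claim is a ceiling $\theta$, initially 1. Its clock $n$ equals $F$ plus the number of rounds it has controlled. It makes a sequence of *offers*. An offer starting at clock $n$ has price
$$p=\theta-\Lambda(n)/n.$$
Among the bargains $z\in\mathcal Z$ with $p\le u_1(z)\le\theta$, the Negotiator selects one with the largest $u_2(z)$ and starts $\phi_z$.

The offer is *rejected* as soon as its shortfall from $u_1(z)$ exceeds $\Lambda(n)-1$. If no such bargain exists, the offer is rejected at once and uses no rounds. Rejection sets $\theta\leftarrow p$. An offer that survives $n$ rounds *expires* and leaves $\theta$ unchanged. The Negotiator never retires.

**Maximin.** This expert claims $\mu_S^{(1)}$ and plays $\mathbf v_M$. It retires when the sum of $R^{(2)}_t-U$ over its rounds exceeds $2\beta$.

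**Guard.** This expert claims $\mu_A$, never retires, and uses Blackwell's (1956) strategy. For a mixed action $\mathbf v$ and an action $b$ of player 2, let
$$g(\mathbf v,b)=\big(\mu_A-\mathbf R^{(1)}(\mathbf v,b),\ \mathbf R^{(2)}(\mathbf v,b)-U\big).$$
Let $Z$ be the sum of these vectors over its earlier rounds, and let $Z^+$ be the coordinatewise positive part of $Z$. The Guard plays a $\mathbf v$ with $\langle Z^+,g(\mathbf v,b)\rangle\le0$ for all $b$.

### 3.2 Algorithm

> **Algorithm 1 (HCF).** Repeat until $T$ rounds have been played:
> 1. Activate the unretired expert with the highest claim, breaking ties in a fixed order.
> 2. Run it until its claim changes or it retires.

Inactive experts do not change, so one expert never interrupts another's block or offer. Only finitely many rejections can occur between two rounds, since each lowers $\theta$ by the same positive amount and the Guard's claim is nonnegative.

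## 4 Analysis

All lemmas are proved in the Appendix. Appendix A defines a concentration event $\mathcal E$ that has probability at least $1-\delta$ against any opponent. Put
$$G=\frac{10}{\xi}\Big(F\log_2\frac{4T}{F}+(C+2)\beta\Big),\qquad \Gamma=2L+G.$$

Lemma 2 reworks DT's Lemma 1 so that it covers many runs, with a constant that is uniform over bargains. Call a round of a Leader *off* if player 1 punishes or player 2 deviates.

**Lemma 2 (Rewards under a Leader).** *Suppose that an expert's play in an interval of $\tau$ rounds consists of $k$ runs of Leaders, each begun in that interval, with $N$ off rounds in total. On $\mathcal E$, summing over these runs with $z$ the bargain in force,*
$$\sum\big(u_1(z)-R^{(1)}_t\big)\le N+\sqrt{\tau\ell},\qquad \sum\big(R^{(2)}_t-u_2(z)\big)\le2k-\xi N+\sqrt{\tau\ell}.$$

The next lemma contains the central idea. A rejection costs about $\Lambda(n)$. It also lowers the claim by $\Lambda(n)/n$ on all $n$ rounds of the clock, which cancels that cost.

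**Lemma 3 (Rejections pay for themselves).**

*(a) If the Negotiator plays its $\nu$-th round with claim $\theta\ge0$, its total reward in these $\nu$ rounds is at least $\nu\theta-G$.*

*(b) On $\mathcal E$, the sum of $R^{(2)}_t-U$ over its rounds with claim below $V^{(1)}$ is at most $8\beta$.*

*(c) Against a Follower, on $\mathcal E$ and outside a further event of probability at most $\delta$, its claim never falls below the Follower benchmark.*

**Lemma 4 (The Learner survives).** *If player 2 is Bounded Memory with policy $q$, then on $\mathcal E$ the Learner never retires and always claims at least $\mu_H(q)$.*

**Lemma 5 (Safety).** *On $\mathcal E$, Maximin's shortfall from its claim never exceeds $\beta$, and Maximin does not retire against a restrained opponent. The Guard's shortfall from its claim, and its sum of $R^{(2)}_t-U$, never exceed $2\beta$.*

**Theorem 1.** *Against any player 2, HCF satisfies the following with probability at least $1-2\delta$.*

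*(a) (Adaptability) Its regret is at most $\Gamma$ with respect to each of these benchmarks that applies:*

- *$\mu_H(q)$, if player 2 is Bounded Memory with policy $q$;*
- *$\max\{u_1(z):z\in\mathcal Z,\ u_2(z)\ge V^{(2)}\}$, if player 2 is a Follower with threshold $V^{(2)}$;*
- *$\mu_S^{(1)}$, if player 2 is restrained;*
- *$\mu_A$, in every case.*

*(b) (Non-exploitability) There is a time $\sigma\in\{0,\dots,T\}$ such that*
$$\sum_{t\le\sigma}R^{(1)}_t\ge V^{(1)}\sigma-\Gamma,\qquad \sum_{t>\sigma}R^{(2)}_t\le U(T-\sigma)+2L.$$

*For a fixed game and fixed $K,\epsilon,H,C$, we have $\Gamma=O\big(\sqrt{T\log(T/\delta)}+F\log(4T/F)\big)$.*

*Proof.* Let $c_t$ be the claim of the expert active in round $t$. The sequence $c_t$ is nonincreasing and is at least $\mu_A\ge0$.

Fix $t$. Over its own rounds up to $t$, each expert earns at least $c_t$ per round, less a total loss. The loss is at most $L+1$ for the Learner, by its test. It is at most $G$ for the Negotiator, by Lemma 3(a) applied at its latest round. It is at most $3\beta$ for Maximin and the Guard together, by Lemma 5. Since $L\ge24\beta$ and $\beta\ge1$,
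$$\sum_{s\le t}R^{(1)}_s\ge tc_t-\Gamma\qquad\text{for all }t\le T.\tag{2}$$

By Lemmas 3(c), 4 and 5, each applicable benchmark $\mu$ is a lower bound on the claim of an expert that never retires. Hence $c_T\ge\mu$, and (2) proves (a).

For (b), let $\sigma$ be the last round with $c_t\ge V^{(1)}$, or $0$ if there is none. The first inequality follows from (2). After $\sigma$, every active expert has a claim below $V^{(1)}$. The contributions of the four experts to $\sum_{t>\sigma}(R^{(2)}_t-U)$ are therefore at most $L+1$, $8\beta$, $2\beta+1$ and $2\beta$, in the order of Section 3.1. Their sum is at most $2L$. ∎

If the menu has $M$ elements, each bargain can instead be an expert of its own. It claims $u_1(z)$ and retires when its shortfall exceeds $\Lambda(T)-1$. The same proof applies with $M\Lambda(T)$ in place of $G$ and with $2M$ added to the bound on player 2's reward. For DT's two bargains, this gives regret $O(F+\sqrt{T\log(T/\delta)})$.

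**Corollary 1.** *The following hold with probability at least $1-2\delta$.*

*(a) Suppose no feasible pair has $u_1\ge V^{(1)}$ and $u_2>U$. Then every opponent earns at most $UT+(\kappa+1)\Gamma$, where $\kappa$ depends only on the game, the floor and the cap.*

*(b) Suppose player 2 is Bounded Memory and induces a weakly communicating MDP whose optimal bias has span at most $H$. If $\mu_*^{(1)}\le V^{(1)}-\eta$ with $\eta>0$, then player 2 earns at most $UT+3\Gamma/\eta$.*

Part (a) applies whenever $(V^{(1)},U)$ is Pareto efficient, and it bounds the reward of the true best response to HCF. Part (b) gives DT's notion of non-exploitability, which asks that player 2 have linear regret with respect to $U+c$ for every $c>0$. It does so for any margin $\eta\gg\Gamma/T$. DT need a margin of order $T^{-1/6}$, and they also assume that player 2 exceeds the cap against $\mathbf v_M$.

Finally, we obtain an approximate learning equilibrium in the sense of Brafman and Tennenholtz (2004).

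**Corollary 2.** *Suppose a bargain has a Pareto efficient value $(e_1,e_2)$ and is enforceable by each player against the other. Let player $i$ run HCF with floor $e_i$, cap $e_{3-i}$, $\delta=1/T$, and the additional expert of Appendix G. Then Theorem 1 holds with $O(\Gamma)$ in place of $\Gamma$. In self-play, each player $i$ earns at least $e_iT-O(\Gamma)$ in expectation, and no unilateral change of algorithm gains more than $O(\Gamma)$.*

## 5 Lower Bounds

Neither term of $\Gamma$ can be improved in order, and the margin in Corollary 1(b) has the right exponent.

**Theorem 2.**

*(a) There are a $2\times2$ game and a menu such that, for $C=1$ and all $1\le F\le T/4$, every algorithm has expected regret at least $\frac{F}{256}\log_2(T/F)$ against some Follower.*

*(b) In Chicken with $V^{(1)}=5/16$, consider memoryless opponents with full support and $\mu_*^{(1)}\ge V^{(1)}$. For large $T$, every algorithm has expected regret $\Omega(\sqrt T)$ against one of them. It also has regret $\Omega(\sqrt{T\log T})$ with probability at least $T^{-1/2}/4$ against one of them.*

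*(c) In the same setting, let $U=5/8$ and $0<\eta=o(T^{-1/2})$. Suppose an algorithm has regret $o(T)$ with probability at least $3/4$ against each of those opponents. Then some memoryless opponent with full support and $\mu_*^{(1)}<V^{(1)}-\eta$ earns $7T/8-o(T)$ with probability at least $3/4-o(1)$.*

At $\delta=1/T$, parts (a) and (b) match the two terms of Theorem 1 up to constants.

We now return to the warm-up. Call player 2 a *literal Follower*, with threshold $V^{(2)}$ and constants $(C_1,C_2)$, if it satisfies DT's definition as written. That is, suppose player 1 is stationary after time $T_0$ and induces an MDP with diameter $D$ and optimal average reward $g\ge V^{(2)}$. Then for each $t\le T$ and each $\delta$, with probability at least $1-\delta$,
$$tg-\sum_{s\le t}R^{(2)}_s\le\rho(t,\delta):=C_1T_0+C_2D\sqrt{SAt\log(t/\delta)}.$$
Here $S$ and $A$ count the states and actions of that MDP.

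DT's test function contains $C_1T_0$, and their proof absorbs it into the $\tilde O(T^{2/3})$ bound. But $T_0$ can be of order $T$, and the next result shows that this matters for every algorithm. In Chicken with $\epsilon\le1/4$, DT's benchmarks for the thresholds $0$ and $5/8$ are $1$ and $5/8$.

**Proposition 1.** *In Chicken, let $T$ be a multiple of 4. Let $\mathfrak U$ be any literal Follower with threshold $0$ and constants $(C_1,C_2)$. There is a literal Follower $\mathfrak C$ with threshold $5/8$ and constants $(32C_1,64C_2)$ such that every algorithm, against one of $\mathfrak U$ and $\mathfrak C$, has regret at least $T/16$ with probability at least $1/2$.*

DT's Theorem 1 must therefore be read with the warm-up held bounded. Our comparisons use that reading.

## 6 Discussion

With a constant warm-up, a single algorithm can learn, lead, defend itself and deter exploitation at the same rate in $T$ that learning alone requires. An unknown fairness threshold costs a factor $\log(T/F)$ on the warm-up, and this cost is unavoidable.

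Some limitations remain. HCF takes $H$, $C$ and $F$ as inputs, as LAFF takes the corresponding constants. Setting all three to $\lceil\log T\rceil$ gives $\tilde O(\sqrt T)$ regret, for large $T$, against each opponent whose constants are fixed. Our lower bounds concern $T$ and $F$ only. The dependence on $H$ and the size of the game is not shown to be optimal, and better dependence on $H$ is known for learning alone. Finally, the Learner's planning step is nonconvex, and we do not give an efficient implementation. The same issue arises for the $\sqrt T$ algorithm of Chen et al. (2022).

## References

- P. Bartlett and A. Tewari (2009). REGAL: A regularization based algorithm for reinforcement learning in weakly communicating MDPs. *UAI*.
- D. Blackwell (1956). An analog of the minimax theorem for vector payoffs. *Pacific Journal of Mathematics* 6.
- V. Boone and Z. Zhang (2024). Achieving tractable minimax optimal regret in average reward MDPs. *NeurIPS*.
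- R. Brafman and M. Tennenholtz (2004). Efficient learning equilibrium. *Artificial Intelligence* 159.
- L. Chen, R. Jain and H. Luo (2022). Learning infinite-horizon average-reward Markov decision processes with constraints. arXiv:2202.00150.
- J. Crandall (2014). Towards minimizing disappointment in repeated games. *JAIR* 49.
- A. DiGiovanni and A. Tewari (2022). Balancing adaptability and non-exploitability in repeated games. *UAI*, PMLR 180:559–568. arXiv:2112.10314.
- T. Jaksch, R. Ortner and P. Auer (2010). Near-optimal regret bounds for reinforcement learning. *JMLR* 11.
- K. Kalupahana, F. E. Stradi, M. Castiglioni and A. Marchesi (2026). Toward optimal regret in robust pricing: Decoupling corruption and time. arXiv:2605.08290.
- R. Kleinberg and T. Leighton (2003). The value of knowing a demand curve. *FOCS*.
- M. Littman and P. Stone (2005). A polynomial-time Nash equilibrium algorithm for repeated games. *Decision Support Systems* 39.
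- M. Liu, A. Ozdaglar, T. Yu and K. Zhang (2026). Regret minimization with adaptive opponents in repeated games. arXiv:2606.06486.
- O.-A. Maillard, P. Nguyen, R. Ortner and D. Ryabko (2013). Optimal regret bounds for selecting the state representation in reinforcement learning. arXiv:1302.2553.
- S. Mannor and J. Tsitsiklis (2005). On the empirical state-action frequencies in Markov decision processes under general policies. *Mathematics of Operations Research* 30.
- A. Masoumian and J. Wright (2024). Model selection for average reward RL with application to utility maximization in repeated games. arXiv:2411.06069.
- R. Powers and Y. Shoham (2005). Learning against opponents with bounded memory. *IJCAI*.
- M. Puterman (1994). *Markov Decision Processes*. Wiley.

## Appendix

### A. The Event $\mathcal E$

A *noise sequence of width $c$* is a sequence $\zeta_1,\dots,\zeta_T$, adapted to some filtration, whose terms have conditional mean at most $0$ and conditional range at most $c$. By the Azuma–Hoeffding inequality and a union bound over intervals, with probability at least $1-T^2e^{-2\ell}\ge1-\delta/256$,
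$$\sum_{t\in I}\zeta_t\le c\sqrt{|I|\ell}\qquad\text{for every interval }I.\tag{3}$$
The proofs below use at most eleven such sequences. A sequence attached to an expert is zero while that expert is inactive. The event $\mathcal E$ requires (3) for all of the sequences that apply to the opponent.

If player 2 is Bounded Memory, $\mathcal E$ also requires that its policy $q$ always be plausible. The successive samples at a state $s$ are independent draws from $q(\cdot\mid s)$. By Hoeffding's inequality and a union bound over subsets of actions, the condition for a given $(s,n)$ fails with probability at most $2^Be^{-(B+\ell)}\le e^{-\ell}$. These probabilities sum to at most $STe^{-\ell}=\delta/16$. Hence $\Pr(\mathcal E)\ge1-\delta$.

### B. Proof of Lemma 1

Average (1) under a stationary distribution of $\pi$. This shows that for every certified $u$ there is a $g\in\mathcal P(q)$ with $g_1\ge u_1$ and $g_2\le u_2$. The polygon $\mathcal P(q)$ is convex, and $\mathcal N$ is closed under raising the first coordinate and lowering the second. Therefore
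$$\mu_H(q)\le\max\{u_1:u\in\mathcal P(q)\cap\mathcal N\}\le\mu_*^{(1)}.$$

For (a), an optimal bias $h_1$, its greedy policy and $h_2=0$ certify the admissible pair $(\mu_*^{(1)},1)$.

For (b), the maximizer lies on the boundary of $\mathcal P(q)$, so it is a convex combination of two vertices. Each vertex comes from an extreme point of the frequency polytope. Such a point is the stationary distribution of a recurrent class of a deterministic policy (Puterman, 1994, Chapters 8–9). By weak communication, the policy can be changed outside this class so that it reaches the class from every state. It is then unichain, and its two Poisson equations give (1) with equality. After a shift, their solutions take values in $[0,H]$ for all large $H$. ∎

### C. Proof of Lemma 2

In a Leader round, write $\bar R^{(i)}_t=\mathbf R^{(i)}(x(Y^{(1)}_t))$ and define
$$\zeta^{(1)}_t=u_1(z)-\bar R^{(1)}_t,\qquad \zeta^{(2)}_t=\begin{cases}R^{(2)}_t-\mu_S^{(2)}&\text{if player 1 punishes},\\ \bar R^{(2)}_t-u_2(z)&\text{otherwise.}\end{cases}$$
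The bargain and the decision to punish are fixed before $X_t$ is drawn. So both are noise sequences of width 1. Since $R^{(1)}_t=\bar R^{(1)}_t$ except in off rounds, (3) gives the first inequality.

For the second, consider one run, with $N_p$ punishment rounds and $N_d$ other off rounds. Put $r=r(z)$ and $\gamma=u_2(z)-\mu_S^{(2)}$. Over this run,
$$\sum\big(R^{(2)}_t-u_2(z)\big)\le\sum\zeta^{(2)}_t-(\gamma N_p-rN_d).$$
It suffices to show that $\gamma N_p-rN_d\ge\xi(N_p+N_d)-2$, and then to sum over runs and apply (3).

If $r\le-\epsilon/2$, then $N_p=0$ and $-r\ge\xi$, which suffices.

Otherwise, enforceability gives $K(\gamma-\xi)\ge r+\epsilon/2>0$. Each of the $N_d$ rounds, except possibly the last, is followed by its own $K$ punishment rounds. So $N_p\ge K(N_d-1)$, and
$$\gamma N_p-rN_d\ge\xi N_p+(r+\epsilon/2)(N_d-1)-rN_d\ge\xi(N_p+N_d)-2.\qquad∎$$

### D. Proof of Lemma 3

**(a)** Let $W$ be the Negotiator's total reward, and track $d=n\theta-W$. Initially $d=F$.

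Consider an offer starting at clock $n$. The shortfall grows by at most 1 per round, so the first $\tau\le n$ rounds of the offer earn at least $\tau p-\Lambda(n)$. During these rounds, $d$ increases by at most
$$\tau(\theta-p)+\Lambda(n)=(1+\tau/n)\Lambda(n)\le2\Lambda(n).$$
If the offer is now rejected, the update of $\theta$ decreases $d$ by
$$(n+\tau)\Lambda(n)/n=(1+\tau/n)\Lambda(n).$$
So a rejected offer, including one with $\tau=0$, does not increase $d$.

It follows that $d\le F+2\sum_j\Lambda(n_j)$ at all times, where the $n_j$ are the starting clocks of the expired offers and of the current offer. Each expiry doubles the clock, so $n_{j+1}\ge2n_j$. Also $F\le n_j\le2T$. There are thus at most $\log_2(4T/F)$ terms, and $\sum_j\sqrt{n_j}\le5\sqrt T$. Hence
$$d\le F+\frac2\xi\Big(4F\log_2\frac{4T}F+5(C+2)\beta\Big)\le G.$$
After $\nu$ rounds the clock is $F+\nu$, so $W\ge\nu\theta-G$ when $\theta\ge0$.

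**(b)** If $\theta<V^{(1)}$, the selected bargain has $u_1(z)<V^{(1)}$. It is admissible, so $u_2(z)\le U$.

A completed offer that uses any rounds lasts at least $\min\{n,\Lambda(n)-1\}\ge\sqrt n$ rounds. It therefore raises the square root of the clock by at least $1/(1+\sqrt2)>2/5$. That square root rises by at most $\sqrt T$ in total, so there are at most $\frac52\sqrt T+1$ runs. Lemma 2 bounds the sum in question by $5\sqrt T+2+\beta\le8\beta$.

**(c)** Apply Definition 2 at the start of each of the at most $T$ runs. Outside an event of probability at most $\delta$, its guarantee holds throughout every run with $u_2(z)\ge V^{(2)}$. After $\tau\le n$ rounds of such a run, Lemma 2 gives
$$\xi N\le F+2+(C+1)\sqrt{\tau\ell}.$$
Player 1's shortfall is then at most $N+\sqrt{\tau\ell}\le\Lambda(n)-1$, so the offer is not rejected.

Let $z^*$ attain the benchmark $\mu$. Suppose that $\theta\ge\mu$, as is true initially. If $p\ge\mu$, a rejection preserves this inequality. If $p<\mu$, then $z^*$ is eligible. The selected bargain then has $u_2(z)\ge u_2(z^*)\ge V^{(2)}$ and is not rejected. By induction, $\theta\ge\mu$ always. ∎

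### E. Proof of Lemma 4

On $\mathcal E$, the true policy $q$ is always plausible, so the claim is at least $\mu_H(q)$. It remains to check the two reward tests. If $T<S$, then $L>T$ and neither test can fire. Assume $T\ge S$. Then $m\le2\sqrt{T/S}$, and there are at most $2\sqrt{ST}$ blocks.

In a Learner round $t$, let $\tilde q_t$ be the model in use and $(\pi_t,u_t,h_{1,t},h_{2,t})$ the certificate in use. Let $n_t$ be the number of samples at $S_t$ when the block began. Both $q$ and $\tilde q_t$ were plausible then, so their total variation distance at $S_t$ is at most
$$\rho_t=\min\{1,\sqrt{2(B+\ell)/n_t}\}.$$

The variable $R^{(i)}_t+h_{i,t}(S_{t+1})$ lies in $[0,H+1]$. Its conditional means under the two models therefore differ by at most $(H+1)\rho_t$. By (1),
$$\begin{aligned}u_{1,t}-R^{(1)}_t&\le h_{1,t}(S_{t+1})-h_{1,t}(S_t)+(H+1)\rho_t+\zeta_t,\\ R^{(2)}_t-u_{2,t}&\le h_{2,t}(S_t)-h_{2,t}(S_{t+1})+(H+1)\rho_t+\zeta'_t,\end{aligned}$$
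where $\zeta,\zeta'$ are noise sequences of width $H+1$.

Sum either inequality over the Learner's rounds, from the start of any block to any later round. Write $\Xi=\sqrt{(B+\ell)ST}$. There are four contributions.

1. The $h$ terms telescope on each of the two parts of a block, leaving at most $2H$ per block.
2. Replacing $u_t$ by the block's mixture $\lambda u+(1-\lambda)u'$ costs at most 1 per complete block and at most $m$ for a final incomplete block. Together with item 1, this is at most $4(H+1)\Xi+2\Xi$.
3. At the Learner's $j$-th visit to a state, $n_t\ge j-m$. By Cauchy–Schwarz, $\sum\rho_t\le Sm+2\sqrt{2(B+\ell)ST}\le5\Xi$. This contributes at most $5(H+1)\Xi$.
4. The noise contributes at most $(H+1)\beta\le(H+1)\Xi$.

The total is at most $12(H+1)\Xi=L$. The first coordinate of the mixture is the claim, so the shortfall test never fires.

The blocks with claim below $V^{(1)}$ form a final segment of the Learner's blocks. In each of them, admissibility makes the second coordinate of the mixture at most $U$. So the other test never fires either. ∎

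### F. Proof of Lemma 5

Each of these experts plays during a single interval.

Under $\mathbf v_M$, both $\mu_S^{(1)}-R^{(1)}_t$ and $R^{(2)}_t-\mathbf v_M^\top\mathbf R^{(2)}\pi^{(2)}_t$ are noise sequences of width 1. The first bounds Maximin's shortfall by $\beta$. Against a restrained opponent, the second bounds its test statistic by $\beta+\sqrt T\le2\beta$.

By the definition of $\mu_A$, every mixed action of player 2 has a reply that makes both coordinates of the expected $g$ nonpositive. The minimax theorem then provides the Guard's action. Since $g\in[-1,1]^2$,
$$\|(Z+g)^+\|^2\le\|Z^++g\|^2\le\|Z^+\|^2+2.$$
So both coordinates of $Z$ stay below $\sqrt{2T}\le\beta$. The realized sums differ from these coordinates by noise sequences of width 1, which add at most $\beta$. ∎

### G. Proofs of the Corollaries

**Corollary 1(a).** There is a $\kappa\ge0$ such that every feasible pair satisfies
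$$u_2-U\le\kappa(V^{(1)}-u_1).\tag{4}$$
If some feasible pair has $u_1\ge V^{(1)}$, this is linear programming duality. Otherwise any large $\kappa$ works. Sum (4) over $t\le\sigma$ and apply Theorem 1(b).

**Corollary 1(b).** Let $h$ be an optimal bias. By the optimality equation, $R^{(1)}_t+h(S_{t+1})-h(S_t)-\mu_*^{(1)}$ is a noise sequence of width $H+1$. Hence
$$\sum_{t\le\sigma}R^{(1)}_t\le\mu_*^{(1)}\sigma+H+(H+1)\beta\le\mu_*^{(1)}\sigma+\Gamma.$$
Theorem 1(b) now gives $\eta\sigma\le2\Gamma$. Player 2 earns at most $\sigma+UT+2L\le UT+3\Gamma/\eta$. ∎

**Corollary 2.** Take $\Gamma$ and $\kappa$ to be the larger of the two players' values, and set $\Gamma'=(\kappa+2)\Gamma/\xi$. Player $i$'s additional expert claims $e_i$ and plays the Leader for the common bargain. It restarts that Leader after every round whose index is a multiple of $\lceil\sqrt T\rceil$. It retires when its shortfall exceeds $\Gamma'$.

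This expert adds at most $\Gamma'+1$ to the loss in (2), and it never plays after $\sigma$. So Theorem 1 and Corollary 1(a) hold with $O(\Gamma)$ in place of $\Gamma$. In particular, a player $i$ who changes algorithm earns at most $e_iT+O(\Gamma)$ in expectation.

In self-play, assume both players' events $\mathcal E$. Let $\sigma_i$ be the last round before player $i$ activates the new expert, or $T$ if it never does. Say $\sigma_1\le\sigma_2$. By (2), player $i$ has earned at least $e_it-\Gamma$ at every time $t\le\sigma_i$. By (4), player 2 has earned at most $e_2\sigma_1+\kappa\Gamma$ at time $\sigma_1$. Thus on every interval $(\sigma_1,t]$ with $t\le\sigma_2$, player 2 falls short of $e_2$ by at most $(\kappa+1)\Gamma$ in total.

Consider play up to the first retirement of either new expert. Player 1's new expert makes at most $\sqrt T+1\le2\beta$ runs. By Lemma 2, it has at most $N=((\kappa+1)\Gamma+5\beta)/\xi$ off rounds by time $\sigma_2$. After $\sigma_2$, the two Leaders restart together within $2\beta$ rounds. From then on they use the same signal and neither deviates.

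Each new expert therefore has shortfall at most $N+3\beta\le\Gamma'$, so neither retires. Each player $i$ earns at least $e_iT-\Gamma-\Gamma'$. The failure events cost $O(1)$ in expectation. ∎

### H. Proof of Theorem 2

**(a)** Let $\mathbf R(1,1)=(1,1/2)$ and $\mathbf R(2,2)=(1/2,1)$, with zero rewards off the diagonal. Both security values are $1/3$. Take $\epsilon=1/2$ and $V^{(1)}=U=3/4$.

The menu consists of the bargains $z_\alpha$ with $x(1)=(1,1)$, $x(0)=(2,2)$ and $\alpha\in[1/2,1]$. Each has value $((1+\alpha)/2,\ 1-\alpha/2)$ and deviation profit $-1/2$. So each is admissible and enforceable, and its Leader never punishes.

Draw $\omega$ uniformly from $[1/2,1)$. Player 2 has threshold $1-\omega/2$, so the benchmark is $(1+\omega)/2$. It keeps an interval $[a,b)$ containing $\omega$, initially $[1/2,1)$. On seeing player 1's weight $w$, it acts as follows.

- If $w\le a+(b-a)/4$, it *complies* by playing $x_2(Y^{(1)}_t)$. Player 1's expected reward is at most $(1+w)/2$.
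- Otherwise it *refuses* by playing action 1 with probability $1/3$. Player 1's expected reward is $1/3$.
- After every $F$-th refusal it makes an *update*. If $w\le\omega$ it sets $a\leftarrow w$, and otherwise it sets $b\leftarrow\min\{b,w\}$.

This player is a Follower. Suppose that after some history player 1 runs $\phi_{z_\alpha}$ with $\alpha\le\omega$. Once player 2 complies, it does so for the rest of the run. If it refuses, then within $F$ rounds an update sets $a=\alpha$, and it complies from then on. Hoeffding's inequality now gives Definition 2 with $C=1$.

Given the play so far and the current interval, $\omega$ is uniform on that interval. The conditional expected regret of a complying round is therefore at least $(b-a)/8$. For a refusing round it is at least $3/4-1/3\ge1/3+(b-a)/8$. Let $N$ be the number of refusals and $\Delta$ the final length of the interval. The expected regret is at least
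$$\mathbb E[N/3+T\Delta/8].$$

Put $k=\lfloor\frac12\log_2(T/F)\rfloor\ge1$, and fix all randomness other than $\omega$. The final interval is determined by the binary outcomes of the updates. So the values of $\omega$ that lead to fewer than $k$ updates fall into at most $2^k$ final intervals. Consequently
$$\Pr(N<kF,\ \Delta<2^{-k-2})\le2\cdot2^k\cdot2^{-k-2}=\tfrac12.$$
Since $T2^{-k}\ge F2^k\ge Fk$, the expected regret is at least
$$\tfrac12\min\{kF/3,\ T2^{-k-5}\}\ge\frac{kF}{64}\ge\frac F{256}\log_2\frac TF.$$
Some fixed $\omega$ attains this bound.

**(b)** Let $P_x$ be the law of play when player 2 independently takes action 1 with probability $x$. Player 1's two actions pay $(1+x)/4$ and $x$ in expectation. So $\mu_*^{(1)}\ge5/16$ exactly when $x\ge1/4$. For $x,x'\in[1/5,1/2]$, the chain rule gives
$$\mathrm{KL}(P_x\|P_{x'})\le7T(x-x')^2.\tag{5}$$

First take $x=1/3\pm\Delta$ with $\Delta=1/(8\sqrt T)$. The optimal actions in the two cases differ, and each is better by $3\Delta/4$. By (5) and Pinsker's inequality, the two laws are within total variation distance $1/2$. The expected numbers of suboptimal rounds therefore sum to at least $T/2$. In one of the two cases, the expected regret is at least $3\sqrt T/128$.

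Next take $\Delta=\sqrt{\ln T/(28T)}$. Let $E$ be the event that player 1 earns at most $T(1/3-\Delta/4)+\sqrt T$. The Azuma–Hoeffding inequality gives $P_{1/3-\Delta}(E)\ge1/2$. By (5) and data processing,
$$\tfrac12\ln\frac1{P_{1/3}(E)}-\ln2\le\tfrac14\ln T,$$
so $P_{1/3}(E)\ge T^{-1/2}/4$. On $E$, the regret against $x=1/3$ is at least $\Delta T/4-\sqrt T=\Omega(\sqrt{T\log T})$.

**(c)** At $x=1/4$, action 2 is suboptimal by $1/16$. By concentration, the algorithm plays it only $o(T)$ times with probability at least $3/4-o(1)$. In that case player 2 earns $7T/8-o(T)$. The opponent with $x'=1/4-8\eta$ has $\mu_*^{(1)}=V^{(1)}-2\eta$. By (5), $P_{x'}$ is within total variation distance $o(1)$ of $P_{1/4}$, so the same conclusion holds against it. ∎

### I. Proof of Proposition 1

The player $\mathfrak C$ copies $\mathfrak U$ for $T/4$ rounds. If it has earned at most $T/8$ by then, it is *triggered* and plays action 2 for the rest of the game. Otherwise it continues to copy $\mathfrak U$.

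We first check that $\mathfrak C$ is a literal Follower. Suppose player 1 is stationary after $T_0$ and offers an optimal average reward $g\ge5/8$. For $t\le T/4$, the bound for $\mathfrak U$ applies directly. For $t>T/4$, couple the two players. With probability at least $1-\delta$, the bound for $\mathfrak U$ holds at both $T/4$ and $t$ with confidence parameter $\delta/2$.

On this event, if $\mathfrak C$ is not triggered, its regret is at most $\rho(t,\delta/2)$. If it is triggered, then
$$\rho(T/4,\delta/2)\ge\frac58\cdot\frac T4-\frac T8=\frac T{32},$$
so its regret is at most $T\le32\rho(t,\delta/2)$. Since $\log(2t/\delta)\le2\log(t/\delta)$ for $t\ge2$, the constants $(32C_1,64C_2)$ suffice.

Now fix any algorithm for player 1. The triggering event has the same probability against both opponents.

If it occurs against $\mathfrak C$, player 1 earns at most $T/4+3T/16=7T/16$. Its regret with respect to $5/8$ is then at least $3T/16$.

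If it does not occur against $\mathfrak U$, player 2 earns more than $T/8$ in the first $T/4$ rounds. The two rewards in Chicken sum to at most $5/4$, so player 1 earns less than $3T/16$ in those rounds. Its regret with respect to $1$ then exceeds $T/16$.

One of these two cases has probability at least $1/2$. ∎
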